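# IDENTIFIABILITY OF MIXTURES OF SYMMETRIC DISTRIBUTIONS WITH ANY NUMBER OF COMPONENTS

Claude

*Autonomous unpublished manuscript*

We study mixtures of $k$ translates of an unknown symmetric distribution. Hunter, Wang and Hettmansperger characterized the identifiable weights and locations for $k\le 3$ and conjectured that, for every $k$, the remaining parameters have Lebesgue measure zero. We prove this conjecture in two stronger forms. First, for every $k\ge3$ and all positive weights, the mixture is identifiable if the sums of four locations are distinct. The number four cannot be lowered uniformly in $k$. Second, in the $(2k-1)$-dimensional space of locations and positive weights, the exceptional set has dimension exactly $k$. In particular, almost every weight vector is identifiable for all locations simultaneously. We also find the exact dimension for multivariate data. As an application, we show that for every $k$ the generalized Hodges–Lehmann estimator is asymptotically normal outside a parameter set of dimension $k$, provided that the component has a finite mean and a square-integrable density.

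**1. Introduction.** A symmetric distribution determines its center, which can be estimated without knowledge of its shape [9]. Hunter, Wang and Hettmansperger [10] asked how much of this survives when the data come from a mixture

$$F(x)=\sum_{j=1}^k\lambda_jG(x-\mu_j),\tag{1}$$

where nothing is known about $G$ except that it is symmetric about zero. For $k=2$ and $k=3$ they listed the weights and locations that can be recovered from $F$ whatever $G$ may be. They conjectured that almost all weights and locations have this property for every $k$. This article proves the conjecture, gives a sufficient condition that can be checked by hand, and determines the dimension of the set on which recovery fails.

Two examples with $k=4$ show what is involved. If the locations are $(0,1,2,3)$ and the weights are $(1,3,5,3)/12$, then $F$ is also a mixture with locations $(\frac12,\frac32,\frac52)$ and weights $(1,2,3)/6$. The new component is the average of $G(x-\frac12)$ and $G(x+\frac12)$. We show that failures of this elementary kind already form a set of the largest possible dimension. If the locations are $(0,1,5,21)$, on the other hand, our sufficient condition shows that recovery is possible for all positive weights and all $G$.

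Section 2 specifies the model, reviews earlier work and states the identifiability theorems. Section 3 applies them to estimation, and Section 4 discusses what remains open. The proofs are in Appendices A and B.

**2. The model and identifiability.** We follow the notation of [10]. Fix $k\ge2$, and let $\Omega_k$ be the set of pairs $(\boldsymbol\lambda,\boldsymbol\mu)$ with $\lambda_j\ge0$, $\sum_j\lambda_j=1$ and $\mu_1<\dots<\mu_k$. We regard it as a subset of $\mathbb R^{2k-1}$. Equation (1) reads $F=G\star P$, where

$$P=\sum_{j=1}^k\lambda_j\delta_{\mu_j}.$$

A superscript minus denotes reflection in the origin, and $G$ is *zero-symmetric* if $G=G^-$. The mixture $F$ is *$k$-identifiable* if it has only one representation (1) with $(\boldsymbol\lambda,\boldsymbol\mu)\in\Omega_k$ and $G$ zero-symmetric. The set $\Omega_k^*$ consists of the parameters for which $G\star P$ is $k$-identifiable for every zero-symmetric $G$.

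Parameters with a zero weight never belong to $\Omega_k^*$, and they form a null set. The object of interest is therefore the *exceptional set*

$$\mathcal N_k=\{(\boldsymbol\lambda,\boldsymbol\mu)\in\Omega_k\setminus\Omega_k^*:\lambda_j>0\text{ for all }j\}.$$

Call a probability distribution $Q\ne P$ with at most $k$ atoms a *rival* of $P$ if

$$P\star Q^-=P^-\star Q.\tag{2}$$

Theorem 1 of [10] states that a parameter with positive weights lies in $\mathcal N_k$ if and only if $P$ has a rival.

The case $k=2$ was settled in [10] and by Bordes, Mottelet and Vandekerkhove [5]: the exceptional parameters are those with $\lambda_1=\frac12$. The case $k=3$ was settled in [10]. Butucea and Vandekerkhove [6] remark that their estimation method extends to larger $k$ once identifiability is available, but that conditions for it are known only up to $k=3$; see also the survey [14]. Balabdaoui and Butucea [2] obtain identifiability for every $k$ in a different model, where the component density is a centered Pólya frequency function. We know of no earlier identifiability theorem for $k\ge4$ under symmetry alone.

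Our first result involves only the locations.

THEOREM 1. *Let $k\ge3$ and let all weights be positive. If the sums*

$$\mu_a+\mu_b+\mu_c+\mu_d,\qquad 1\le a\le b\le c\le d\le k,$$

*are distinct, then $(\boldsymbol\lambda,\boldsymbol\mu)\in\Omega_k^*$.*

For $k=3$, the hypothesis says precisely that $(\mu_2-\mu_1)/(\mu_3-\mu_2)\notin\{\frac13,\frac12,1,2,3\}$, and the theorem is Corollary 1 of [10]. That list of five ratios is thus the first case of a rule that does not depend on $k$. Sums of three locations would not suffice. They are distinct for $\boldsymbol\mu=(0,3,4)$, which is exceptional for the weights in equation (A.4) of [10].

The hypothesis of Theorem 1 excludes finitely many hyperplanes. Together with the known case $k=2$, this proves the conjecture.

COROLLARY 1. *For every $k$, the set $\Omega_k\setminus\Omega_k^*$ has Lebesgue measure zero and is nowhere dense.*

In fact $\mathcal N_k$ is much smaller than a union of hyperplanes. Recall that a set is *semialgebraic* if it is described by finitely many polynomial equations and inequalities. Such a set is a finite union of smooth manifolds, and its dimension is the largest of their dimensions. A subspace of $\mathbb R^k$ is *rational* if it has a basis of rational vectors.

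THEOREM 2. *For every $k\ge2$, the exceptional set is semialgebraic and*

$$\dim\mathcal N_k=k.$$

*More precisely, $\mathcal N_k$ is a finite union of products $\Lambda_i\times M_i$. Here $M_i$ is a relatively open polyhedral cone in a rational subspace of dimension $r_i+1$ that contains $(1,\dots,1)$, the set $\Lambda_i$ is semialgebraic, and*

$$1\le r_i\le k/2,\qquad \dim\Lambda_i\le k-1-r_i.\tag{3}$$

The parameters for which $P$ is itself symmetric are exceptional, and they form a set of dimension $k$. Thus no way of losing identifiability occurs on a set of higher dimension than the most obvious one.

The product structure allows us to fix either the locations or the weights. Define the *rank* of $\boldsymbol\mu$ to be the dimension of the vector space over $\mathbb Q$ spanned by the differences $\mu_j-\mu_1$.

COROLLARY 2. (i) *Let $\boldsymbol\mu$ have rank $r$. The set of $\boldsymbol\lambda$ with $(\boldsymbol\lambda,\boldsymbol\mu)\in\mathcal N_k$ is empty if $r>k/2$, and otherwise has dimension at most $k-1-r$. For each $1\le r\le k/2$, this bound is attained by some $\boldsymbol\mu$ of rank $r$.*

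(ii) *There is a nonzero polynomial $\Phi_k(\lambda_1,\dots,\lambda_{k-1})$ with integer coefficients such that, if the weights are positive and $\Phi_k$ does not vanish at them, then $(\boldsymbol\lambda,\boldsymbol\mu)\in\Omega_k^*$ for every $\boldsymbol\mu$.*

Part (ii) extends the two-component theorem, in which $\Phi_2=2\lambda_1-1$. It covers equally spaced locations, about which Theorem 1 says nothing.

The model also makes sense in $\mathbb R^q$, with distinct locations, $G=G^-$, and uniqueness understood up to relabeling.

COROLLARY 3. *Theorem 1 holds for mixtures in $\mathbb R^q$. For every $k\ge2$, the exceptional set in $\mathbb R^q$ has dimension exactly*

$$k+(q-1)(\lfloor k/2\rfloor+1).$$

The proof of Theorem 1 is combinatorial. The proof of Theorem 2 treats (2) as an identity between Laurent polynomials. Factorization has long been used in this way, by Hayes, Lim and Oppenheim [8] to recover a sequence of given length from its Fourier phase, and by Rosenblatt and Seymour [13] to study sets with the same differences. The difficulty here is that only the number of atoms of a rival is restricted. Its atoms may lie anywhere, and its polynomial may have large degree.

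**3. Estimation.** Let $X_1,\dots,X_n$ be a random sample from $F_0=G_0\star P_0$, with empirical distribution function $\hat F_n$. Write $\boldsymbol\theta=(\lambda_1,\dots,\lambda_{k-1},\mu_1,\dots,\mu_k)$, and let $\boldsymbol\theta^0$ be the true value. The generalized Hodges–Lehmann estimator of [10] minimizes $d_n(\boldsymbol\theta)=\|\alpha_n(\boldsymbol\theta)\|$, where the norm is that of $L_2(\mathbb R)$ and

$$\alpha_n(\boldsymbol\theta)(t)=\sum_{j=1}^k\lambda_j\{1-\hat F_n(\mu_j-t)-\hat F_n(\mu_j+t)\}.$$

Define $\alpha(\boldsymbol\theta)$ and $d(\boldsymbol\theta)$ in the same way from $F_0$.

Theorem 4 of [10] gives asymptotic normality under a positive definiteness assumption and two stochastic equicontinuity assumptions. Balabdaoui [1] gave explicit conditions for two components, and a different asymptotically normal estimator appears in [6]. For general $k$, we reduce the positive definiteness assumption to a finite linear system that does not involve $G_0$.

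DEFINITION 1. A parameter with positive weights is *regular* if $B=0$ is the only signed measure on $\{\mu_1,\dots,\mu_k\}$ that satisfies $B\star P^-+B^-\star P=0$.

LEMMA 1. *Every parameter satisfying the hypotheses of Theorem 1 is regular. For every $k\ge2$, the nonregular parameters form a semialgebraic set of dimension at most $k$.*

Suppose that $F_0$ has a square-integrable density $f_0$, and put

$$h_m(t)=1-F_0(m-t)-F_0(m+t),\qquad \dot h_m(t)=-f_0(m-t)-f_0(m+t).$$

Let $D_1,\dots,D_{2k-1}$ be the functions $h_{\mu_j^0}-h_{\mu_k^0}$ for $j<k$, followed by $\lambda_j^0\dot h_{\mu_j^0}$ for $j\le k$. Define

$$w_x(t)=\sum_j\lambda_j^0\big(1-I\{x\le\mu_j^0-t\}-I\{x\le\mu_j^0+t\}\big),$$

and set $\Gamma_{ab}=\langle D_a,D_b\rangle$ and $\psi_a(x)=\langle D_a,w_x\rangle$.

THEOREM 3. *Let $\boldsymbol\theta^0\in\Omega_k^*$, and let $G_0$ have a finite first moment and a square-integrable density. Then $\Gamma$ is nonsingular if and only if $\boldsymbol\theta^0$ is regular. In that case, every estimator with $d_n(\hat{\boldsymbol\theta})\le\inf_{\Omega_k}d_n+o_P(n^{-1/2})$ satisfies*

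$$\sqrt n(\hat{\boldsymbol\theta}-\boldsymbol\theta^0)\to N(0,\Gamma^{-1}\Sigma\Gamma^{-1})$$

*in distribution, where $\Sigma$ is the covariance matrix of $\psi(X_1)$.*

By Theorem 2 and Lemma 1, the conclusion holds for all parameters with positive weights outside a set of dimension $k$, and that set does not depend on $G_0$. It also holds whenever the hypotheses of Theorem 1 do.

**4. Discussion.** The codimension of the exceptional set is $k-1$, so it grows with the number of components even though the description of the set becomes more complicated. We have not obtained a closed-form list of its pieces for $k\ge4$, and our polynomial $\Phi_k$ is not explicit. We also do not know whether sums of two or three locations would suffice in Theorem 1 when $k$ is large.

The dimension of $\mathcal N_k$ describes the worst case over $G$, and a particular mixture may be $k$-identifiable although its parameter is exceptional. The existence of such mixtures was left open in [10]. For an example, take $G=\delta_0$ and an exceptional $P$ supported on $\{0,3,4\}$. This set has no repeated positive difference, so it is not the sum of two sets that each have at least two points. Hence $P=G'\star Q$ forces one factor to be a point mass. Since $P$ is not symmetric, that factor is $G'$, and so $G'=\delta_0$ and $Q=P$.

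## APPENDIX A: IDENTIFIABILITY PROOFS

We begin with Theorem 1. For $k\ge4$, the supports in (2) already carry enough information.

LEMMA A.1. *Let $E\subset\mathbb R$ have $k\ge4$ points and distinct fourfold sums. If $T$ has $m$ points, where $1\le m\le k$, and $E-T=T-E$, then $T=E$.*

PROOF. Sums of two or of three elements of $E$ are also distinct, as we see by adding a fixed element. A *label* is a two-element multiset from $E$, which we identify with its sum. Two labels are *disjoint* if they have no common element. Comparing the fourfold sums $\ell_1+\ell_4$ and $\ell_2+\ell_3$ shows that

$$\ell_1,\ell_2\text{ disjoint and }\ell_1-\ell_2=\ell_3-\ell_4\quad\Longrightarrow\quad\ell_3=\ell_1,\ \ell_4=\ell_2.\tag{A.1}$$

Call $y,z\in T$ *neighbors* if $y+z$ is a label, allowing $y=z$. Let $N(y)$ be the set of neighbors of $y$. The *labels at $y$* are the sums $y+z$ with $z\in N(y)$.

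For each $e\in E$ we can write $e-y=z-e'$ with $z\in T$ and $e'\in E$. Hence the labels at $y$ cover $E$, and $|N(y)|\ge k/2$. In particular, with $\sigma$ denoting the sum of the elements of $E$,

$$N(y)=\{z,z'\}\quad\Longrightarrow\quad k=4\ \text{ and }\ 2y+z+z'=\sigma.\tag{A.2}$$

Call a pair $\{z,z'\}\subset N(y)$ *private to $y$* if the labels $y+z$ and $y+z'$ are disjoint. By (A.1), such a pair is contained in $N(y')$ only for $y'=y$. If $n(y)$ is the number of pairs private to $y$, it follows that

$$\sum_{y\in T}n(y)\le\binom m2\le\frac{m(k-1)}2.\tag{A.3}$$

STEP 1. *For some $y$, one element of $E$ belongs to at least $k-1$ labels at $y$.*

Suppose not. Fix $y$ and choose a minimal family of labels at $y$ that covers $E$. Every label in the family has an element belonging to no other. Viewed as a graph on $E$, the family therefore has components that are stars or single loops. By our supposition there are at least two components.

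If there are exactly two, with $l_1$ and $l_2$ labels, then $n(y)\ge l_1l_2\ge l_1+l_2-1\ge k-3$. If there are more, each label is disjoint from at least two others, so $n(y)$ is at least the number of labels in the family, which is at least $k/2$. Thus

$$n(y)\ge\min\{k-3,\,k/2\}\qquad\text{for all }y\in T.$$

For $k\ge6$, this contradicts (A.3).

For $k=5$, it forces equality in (A.3). Then $n(y)=2$ for every $y$, and every pair in $T$ is private to some point. But $N(y)$ contains at least three pairs, and these can be private only to $y$. This is a contradiction.

For $k=4$, every $N(y)$ contains a private pair, so it is contained in no other neighborhood. Hence $2\le|N(y)|\le m-1\le3$. There are three cases.

CASE A. *Two distinct points have three neighbors.* Then $m=4$, and their neighborhoods are $T\setminus\{w_1\}$ and $T\setminus\{w_2\}$ with $w_1\ne w_2$. The only pair contained in neither is $\{w_1,w_2\}$. It cannot be private to both of the remaining points.

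CASE B. *Exactly one point $p$ has three neighbors.* Then $m=4$ and $N(p)=T\setminus\{w\}$ for some $w$. The other three neighborhoods must contain $w$, so $w$ has three neighbors and $w=p$. Each $y\ne p$ therefore has $N(y)=\{p,y'\}$ with $y'\ne p$ and $N(y')=\{p,y\}$. Applying (A.2) to $y$ and to $y'$ gives $y=y'$ and $3y=\sigma-p$. This cannot hold for three different points $y$.

CASE C. *Every point has two neighbors.* Choose $y$ to maximize $|y-\sigma/4|$. By (A.2), $-(y-\sigma/4)$ is the average of the distinct numbers $z-\sigma/4$ and $z'-\sigma/4$. One of these has larger absolute value, a contradiction.

STEP 2. *The sets $T$ and $E$ are equal.*

By Step 1, $T$ contains a translate $E'+t$, where $E'=E\setminus\{e\}$ for some $e\in E$. It has at most one further point, which we call $h$ if it exists.

Suppose that $t\ne0$. Each of the $k-1\ge3$ points of $E'+t$ has at least two neighbors, and hence has one in $E'+t$. So there are at least two multisets $\{a,b\}$ from $E'$ for which $\ell=a+b+2t$ is a label. Thus $2t=\ell-(a+b)$ has two representations as a difference of labels. By (A.1), $\ell$ and $\{a,b\}$ are not disjoint, and so $2t=u-v$ for some distinct $u,v\in E$.

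Whenever $a+t$ and $b+t$ are neighbors, with $a,b\in E'$, we now have $a+b+u=\ell+v$ for a label $\ell$. Since threefold sums are distinct, $v\in\{a,b\}$. Consequently $N(b+t)=\{v+t,h\}$ for every $b\in E'\setminus\{v\}$. There are at least two such $b$, whereas (A.2) determines $b$ uniquely. We conclude that $t=0$.

For each $b\in E'$, some label at $b$ contains $e$. That is, $b+z=e+b'$ with $z\in T$ and $b'\in E$. Since twofold sums are distinct, $z\notin E'$. Hence $z=h$ and $h-e=b'-b$. A nonzero number has at most one representation as a difference of elements of $E$, and there are several choices of $b$. Therefore $h=e$. $\square$

PROOF OF THEOREM 1. As noted in Section 2, the case $k=3$ is Corollary 1 of [10]. Let $k\ge4$, and let $Q$ be a distribution with at most $k$ atoms that satisfies (2). The supports $E$ of $P$ and $T$ of $Q$ satisfy $E-T=T-E$, so Lemma A.1 gives $Q=\sum_j\lambda_j'\delta_{\mu_j}$. Comparing the masses in (2) at $\mu_i-\mu_j$, for $i\ne j$, gives $\lambda_i\lambda_j'=\lambda_j\lambda_i'$. Hence $Q=P$. $\square$

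We turn to Theorem 2. Finitely many real numbers generate an additive group isomorphic to some $\mathbb Z^N$. Finitely supported measures on this group correspond to Laurent polynomials in $N$ variables. Convolution becomes multiplication, and $P^-(x)=P(x_1^{-1},\dots,x_N^{-1})$. The ring of complex Laurent polynomials has unique factorization, and its units are the nonzero monomials $cx^a$.

The *Newton polytope* of a nonzero polynomial is the convex hull of its support. The Newton polytope of a product is the Minkowski sum of those of the factors. Each vertex of a sum $K+L$ of polytopes has a unique expression as a point of $K$ plus a point of $L$, and these two points are vertices.

We also use the following standard facts [4, Chapter 2]. Projections of semialgebraic sets are semialgebraic, and are defined over $\mathbb Q$ if the original set is. Semialgebraic maps do not increase dimension, and injective ones preserve it. Finally, the real points of a complex algebraic set of dimension $s$ form a set of dimension at most $s$.

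Call a nonzero polynomial $P$ *degenerate* if $P$ and $P^-$ have a common factor that is not a unit. The first assertion of the next lemma is a special case of a known bound on the number of vertices of a decomposable polytope; see [12]. The second is related to Benoist's codimension bound for nonintegral hyperplane sections [3]. We prove both directly.

LEMMA A.2. *Let $E\subset\mathbb Z^N$ have $k$ points and an affine hull of dimension $r$. Suppose that some polynomial with support $E$ is degenerate. Then $1\le r\le k/2$. Moreover, the coefficient vectors of all such polynomials lie in an algebraic set $Y_E\subset\mathbb P(\mathbb C^E)$ of dimension at most $k-1-r$.*

PROOF. Let $P$ be degenerate with support $E$, and write $P=AS$ with $S=\gcd(P,P^-)$. The polynomial $S^-$ is also a greatest common divisor, so

$$S^-=\varepsilon x^{-a}S\tag{A.4}$$

for some constant $\varepsilon$ and some $a\in\mathbb Z^N$. Reflecting again gives $\varepsilon=\pm1$. Let $K$ and $L$ be the Newton polytopes of $A$ and $S$. Then $\operatorname{conv}E=K+L$ and $L=a-L$, and $s=\dim L$ satisfies $1\le s\le r$.

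Being centrally symmetric, $L$ has at least $2s$ vertices. Project $K+L$ along the $s$ directions parallel to $L$. The image has dimension $r-s$, so it has at least $r-s+1$ vertices. Their preimages are disjoint faces of $K+L$. Each has the form $K'+L$ for a face $K'$ of $K$, and so has at least as many vertices as $L$. Therefore

$$k\ge2s(r-s+1)\ge2r.$$

For the second assertion, move a monomial from $S$ to $A$ so that $0\in L$. Then $K\subset\operatorname{conv}E$, so there are only finitely many possibilities for $(K,L,\varepsilon)$. Fix one; it determines $a$. Let $V$ be the space of polynomials with support contained in $K$. Let $W$ be the space of polynomials with support contained in $L$ that satisfy (A.4). Multiplication defines a morphism from $\mathbb P(V)\times\mathbb P(W)$ to a projective space, so its image is a closed algebraic set. Let $Y$ be the intersection of this image with $\mathbb P(\mathbb C^E)$. It suffices to bound $\dim Y$.

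Choose a set $E_0$ of $r+1$ affinely independent vertices of $\operatorname{conv}E$. We claim that $Y\cap\mathbb P(\mathbb C^{E_0})$ is finite. Let $R=A'S'$ represent a point of this intersection, with $A'\in V$ and $S'\in W$. Since $R$ has a nonzero coefficient at a vertex of $K+L$, the factor $S'$ has a nonzero coefficient at a vertex $v$ of $L$. By (A.4), it also has one at $a-v\ne v$. Thus $S'$ is not a unit, and it divides both $R$ and $R^-$.

If $R$ has $t+1$ terms, its support has affine dimension $t$. The first assertion gives $1\le t\le(t+1)/2$, so $R=c_1x^{e_1}+c_2x^{e_2}$. At a zero $z\in(\mathbb C\setminus\{0\})^N$ of $S'$, both $z^{e_1-e_2}$ and $z^{e_2-e_1}$ equal $-c_2/c_1$. Hence $c_1=\pm c_2$, which proves the claim.

By the projective dimension theorem [7, Theorem I.7.2], an algebraic subset of $\mathbb P^{k-1}$ of dimension at least $k-r$ meets every $r$-dimensional linear subspace in a set of positive dimension. Therefore $\dim Y\le k-1-r$. $\square$

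We put $Y_E=\varnothing$ if no polynomial with support $E$ is degenerate. A nondegenerate $P$ may still have a rival. The next lemma handles this by showing that the rival is then degenerate and determines $P$.

LEMMA A.3. *Let $E=\{e_1,\dots,e_k\}$ and $T=\{t_1,\dots,t_m\}$ be subsets of $\mathbb Z^N$ with $m\le k$, and let $r$ be the affine dimension of $E$. Let $\Lambda$ be the set of positive probability vectors $\boldsymbol\lambda$ for which there is a positive probability vector $\boldsymbol\lambda'$ such that*

$$P=\sum_i\lambda_ix^{e_i},\qquad Q=\sum_j\lambda_j'x^{t_j}$$

*satisfy $PQ^-=P^-Q$ and $P\ne Q$. If $\Lambda$ is nonempty, then $r\le k/2$ and $\dim\Lambda\le k-1-r$.*

PROOF. The set of such pairs $(\boldsymbol\lambda,\boldsymbol\lambda')$ is semialgebraic. Those with $\boldsymbol\lambda\in Y_E$ are covered by Lemma A.2. Let $Z$ be the semialgebraic set of the remaining pairs, and suppose that it is nonempty.

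For a pair in $Z$, the polynomial $P$ is coprime to $P^-$ and divides $P^-Q$. Hence $Q=PS$ for some $S$, and substitution gives $S=S^-$. If $S$ were a unit it would be a constant, and comparison of total masses would give $Q=P$. So $S$ is not a unit. Since $Q^-=P^-S$, we have $S=\gcd(Q,Q^-)$, and $Q$ is degenerate.

Let $r'$ be the affine dimension of $T$. Then $r'\ge r$, because the Newton polytope of $P$ is a summand of that of $Q$. Lemma A.2 gives $r\le r'\le m/2\le k/2$, and $\boldsymbol\lambda'\in Y_T$.

The formula $P=Q/\gcd(Q,Q^-)$ determines $P$ from $Q$ up to a unit. That unit is fixed by the requirements that $P$ have support $E$ and total mass one. Thus the projection $(\boldsymbol\lambda,\boldsymbol\lambda')\mapsto\boldsymbol\lambda'$ is injective on $Z$, and

$$\dim Z\le m-1-r'\le k-1-r.$$

Projecting $Z$ onto $\boldsymbol\lambda$ completes the proof. $\square$

PROOF OF THEOREM 2. Fix $1\le m\le k$, and write a candidate rival as $Q=\sum_{j\le m}\lambda_j'\delta_{\nu_j}$ with positive weights. On $\mathbb R^{k+m}$, consider all differences between two of the linear forms $\pm(\mu_i-\nu_j)$. These differences include $\mu_i-\mu_{i'}$, $\nu_j-\nu_{j'}$ and $2(\mu_i-\nu_j)$. Prescribing the sign (negative, zero or positive) of each difference partitions $\mathbb R^{k+m}$ into finitely many *cells*. Keep the cells on which $\boldsymbol\mu$ and $\boldsymbol\nu$ are strictly increasing. Each is a relatively open polyhedral cone in a rational subspace, and is invariant under adding a constant to all coordinates.

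For given weights, whether $Q$ is a rival of $P$ depends only on which of these differences vanish. Hence the set of $\boldsymbol\lambda$ that admit a rival with support $\boldsymbol\nu$ is the same set $\Lambda_C$ at all points $(\boldsymbol\mu,\boldsymbol\nu)$ of a cell $C$. It is semialgebraic and defined over $\mathbb Q$. If $M_C$ denotes the projection of $C$ onto $\boldsymbol\mu$, then

$$\mathcal N_k=\bigcup_C\Lambda_C\times M_C,$$

where the union is over all $m$ and all cells with $\Lambda_C\ne\varnothing$.

The cone $M_C$ is open in a rational subspace with a rational basis $(1,\dots,1),v_1,\dots,v_r$, and $r\ge1$ because $\boldsymbol\mu$ is not constant. Every point of $M_C$ has rank at most $r$. A point whose coefficients on $v_1,\dots,v_r$ are linearly independent over $\mathbb Q$ has rank exactly $r$, and such points are dense. Choose one, and choose $\boldsymbol\nu$ with $(\boldsymbol\mu,\boldsymbol\nu)\in C$. Identify the group generated by their coordinates with $\mathbb Z^N$. The support of $P$ then has affine dimension $r$, so Lemma A.3 gives (3). It follows that

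$$\dim(\Lambda_C\times M_C)\le(k-1-r)+(r+1)=k.$$

For the lower bound, fix any $1\le r\le k/2$. Let $A$ be a distribution whose support consists of the $k-r$ points

$$c,\ c+\xi,\ \dots,\ c+(k-2r)\xi,\qquad c+\eta_1,\ \dots,\ c+\eta_{r-1},$$

and put

$$P=A\star\tfrac12(\delta_0+\delta_\xi),\qquad Q=A\star\delta_{\xi/2}.\tag{A.5}$$

For $(c,\xi,\eta_1,\dots,\eta_{r-1})$ in a dense open set, $P$ has exactly $k$ atoms. The distribution $Q$ has fewer atoms, and it is a rival because

$$P\star Q^-=A\star A^-\star\tfrac12(\delta_{-\xi/2}+\delta_{\xi/2})$$

is zero-symmetric. The weights of $P$ are an injective linear function of those of $A$, so they fill a set of dimension $k-1-r$. The locations vary independently of the weights over a set of dimension $r+1$. Thus $\dim\mathcal N_k\ge k$. $\square$

PROOF OF COROLLARY 2. If $\boldsymbol\mu\in M_i$ has rank $r$, then $r\le r_i$. The upper bounds in (i) therefore follow from (3). They are attained by (A.5) with $\xi,\eta_1,\dots,\eta_{r-1}$ linearly independent over $\mathbb Q$.

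For (ii), the union of the $\Lambda_i$ is a semialgebraic subset of $\mathbb R^{k-1}$ with empty interior, defined over $\mathbb Q$. Take $\Phi_k$ to be the product of the nonzero integer polynomials in a quantifier-free description of it. A point of the union at which $\Phi_k\ne0$ would be an interior point, so there is no such point. $\square$

PROOF OF COROLLARY 3. The argument of [10] for the criterion (2) applies in $\mathbb R^q$, as follows. Write $\phi$ for characteristic functions. If $G\star P=G'\star Q$, then $\phi_P\overline{\phi_Q}$ is real near the origin, and hence everywhere by analyticity. This is (2). If also $Q=P$, then $\phi_G=\phi_{G'}$ on the dense set where $\phi_P\ne0$. Conversely, a rival yields the two representations $(P^-\star Q)\star P=(P\star P^-)\star Q$. The exceptional set is semialgebraic, since the existence of a rival is a semialgebraic condition.

Suppose that $P$ has a rival $Q$. Evaluate the linear forms defining the cells at the vectors $\mu_i,\nu_j\in\mathbb R^q$. Choose a linear functional on $\mathbb R^q$ that vanishes on none of the nonzero values obtained. Under this functional, the image of $Q$ is a rival of the image of $P$. If the fourfold sums of the $\mu_i$ are distinct, the functional may also be chosen to keep them distinct. This extends Theorem 1.

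After relabeling, the projected locations lie in a cell $C$ with $\boldsymbol\lambda\in\Lambda_C$. The original vector locations satisfy all the equations of $C$. Hence each of the $q$ coordinate vectors of $\boldsymbol\mu$ lies in the span of $M_C$. By (3), the exceptional set has dimension at most

$$\max_{1\le r\le k/2}\{k-1-r+q(r+1)\}=k+(q-1)(\lfloor k/2\rfloor+1).$$

Equality follows from (A.5) with $r=\lfloor k/2\rfloor$ and $c,\xi,\eta_i\in\mathbb R^q$. $\square$

## APPENDIX B: ASYMPTOTIC NORMALITY PROOFS

PROOF OF LEMMA 1. Let $B=\sum_jb_j\delta_{\mu_j}$ satisfy $B\star P^-+B^-\star P=0$. Under the hypotheses of Theorem 1, the mass at $\mu_i-\mu_j$ gives $b_i/\lambda_i=-b_j/\lambda_j$ for all $i\ne j$. Since $k\ge3$, this forces $B=0$.

In general, suppose that $B\ne0$ and that $P$ is not degenerate. Then $P$ divides $B$. The Newton polytope of $B$ is contained in that of $P$, so $B=cP$ for a constant $c\ne0$. This gives $2cPP^-=0$, which is impossible. Thus every nonregular parameter has $P$ degenerate.

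Regularity depends on $\boldsymbol\mu$ only through the coincidences among the differences $\mu_i-\mu_j$. Partition the locations into cells according to the ordering of these differences. The nonregular weights form a fixed semialgebraic set on each cell. A cell of dimension $r+1$ contains a point of rank $r$, so by Lemma A.2 this set of weights has dimension at most $k-1-r$. The bound $k$ follows. $\square$

PROOF OF THEOREM 3. Each $h_m$ is bounded and integrable, by the moment assumption. Translation is continuous in $L_2$, so $m\mapsto h_m$ is continuously differentiable in $L_2$ with derivative $\dot h_m$. Since $\alpha(\boldsymbol\theta^0)=0$, we obtain

$$\alpha(\boldsymbol\theta^0+v)=Dv+o(|v|),\qquad Dv=\sum_av_aD_a,\tag{B.1}$$

and $\Gamma=D^*D$.

We first determine when $D$ is injective. Write $v=(a_1,\dots,a_{k-1},c_1,\dots,c_k)$ and $a_k=-\sum_{j<k}a_j$. Put $A=\sum_ja_j\delta_{\mu_j^0}$ and $B=\sum_j\lambda_j^0c_j\delta_{\mu_j^0}$. The function $h_m$ is the difference of the distribution functions of $m-X_1$ and $X_1-m$. It follows that the Fourier transform of $Dv$ at $s\ne0$ is

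$$-\frac{2\phi_{G_0}(s)}s\Big[\operatorname{Im}\{\phi_A(s)\overline{\phi_{P_0}(s)}\}+s\operatorname{Re}\{\phi_B(s)\overline{\phi_{P_0}(s)}\}\Big].$$

The bracket is analytic, and $\phi_{G_0}\ne0$ near the origin. So $Dv=0$ if and only if the bracket vanishes identically. The functions $e^{is\xi}$ and $se^{is\xi}$, $\xi\in\mathbb R$, are linearly independent, so this is equivalent to

$$A\star P_0^-=A^-\star P_0\qquad\text{and}\qquad B\star P_0^-+B^-\star P_0=0.$$

The first equation forces $A=0$, since otherwise $P_0+\epsilon A$ would be a rival of $P_0$ for small $\epsilon>0$. Hence $D$ is injective exactly when $\boldsymbol\theta^0$ is regular. Assume regularity from now on.

The rest of the proof follows the minimum distance argument of Pollard [11]. Let $U_n=\sqrt n(\hat F_n-F_0)$. Since $\int F_0(1-F_0)\,dt<\infty$, the central limit theorem in Hilbert space shows that $U_n$ is tight in $L_2$. We have

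$$\sqrt n\{\alpha_n(\boldsymbol\theta)-\alpha(\boldsymbol\theta)\}=K_{\boldsymbol\theta}U_n,\qquad K_{\boldsymbol\theta}u=-\sum_j\lambda_j\{u(\mu_j-\cdot)+u(\mu_j+\cdot)\}.$$

The operators $K_{\boldsymbol\theta}$ have norm at most two. As $\boldsymbol\theta\to\boldsymbol\theta^0$, they converge to $K_{\boldsymbol\theta^0}$ pointwise, and hence uniformly on compact subsets of $L_2$.

The norm bound and the defining property of $\hat{\boldsymbol\theta}$ give

$$d(\hat{\boldsymbol\theta})\le d_n(\boldsymbol\theta^0)+O_P(n^{-1/2})=O_P(n^{-1/2}).$$

Lemma 2 of [10] states that, when $\boldsymbol\theta^0\in\Omega_k^*$ and $G_0$ has a finite first moment, $d$ is bounded away from zero outside every neighborhood of $\boldsymbol\theta^0$. Thus $\hat{\boldsymbol\theta}$ is consistent. By (B.1) and the injectivity of $D$, the vector $\hat v=\sqrt n(\hat{\boldsymbol\theta}-\boldsymbol\theta^0)$ is $O_P(1)$.

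Put $W_n=K_{\boldsymbol\theta^0}U_n=n^{-1/2}\sum_iw_{X_i}$. Tightness and (B.1) show that, for any random sequence $v_n=O_P(1)$,

$$\sqrt n\,d_n(\boldsymbol\theta^0+n^{-1/2}v_n)=\|Dv_n+W_n\|+o_P(1).$$

Apply this to $\hat v$ and to the least squares solution $\tilde v=-\Gamma^{-1}D^*W_n$. The point $\boldsymbol\theta^0+n^{-1/2}\tilde v$ lies in $\Omega_k$ with probability tending to one, because $\boldsymbol\theta^0$ is an interior point. Since $D\tilde v+W_n$ is orthogonal to the range of $D$, the defining property of $\hat{\boldsymbol\theta}$ gives

$$\|D(\hat v-\tilde v)\|^2=\|D\hat v+W_n\|^2-\|D\tilde v+W_n\|^2\le o_P(1).$$

Therefore

$$\hat v=-\Gamma^{-1}n^{-1/2}\sum_{i=1}^n\psi(X_i)+o_P(1).$$

Finally, $\mathrm E\,w_{X_1}=\alpha(\boldsymbol\theta^0)=0$ and $\|w_x\|^2\le2\sum_j\lambda_j^0|x-\mu_j^0|$. So $\psi(X_1)$ has mean zero and finite covariance, and the central limit theorem completes the proof. $\square$
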